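\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Twist and idempotents in BMW algebras]{Twist construction of idempotents
and quantum dimensions in Birman-Murakami-Wenzl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorems of Beliakova and Blanchet on minimal idempotents in
the Birman-Murakami-Wenzl algebras, together with Wenzl's formula for their
quantum dimensions. Both proofs rest on the naturality of the twist. The
idempotents are lifted from the Hecke algebra by one polynomial in the twist,
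and the dimensions come from a single application of the skein relation.
\end{abstract}

\maketitle

\section*{Introduction}

The Birman-Murakami-Wenzl algebra $K_n$ \cite{BW,Mu} is the algebra of
tangles on $n$ strands attached to the Kauffman polynomial. Wenzl \cite{Wbcd}
determined its generic structure, and computed the quantum dimensions of its
minimal idempotents by means of quantum groups and orthogonal characters.
Matrix units were given by Ram and Wenzl \cite{RW}. Beliakova and Blanchet
\cite{BB} recovered all this by skein theory. They build the idempotents by an
induction that divides by quantum dimensions, and they show that these are
nonzero by passing to Brauer algebras and the invariant theory of $O(N)$.
They then find the dimensions from a recursion for Nazarov's generating series
\cite{Naz}; see also \cite{IO}.

This note gives shorter proofs of the same theorems, in the same generality.
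The two main steps are as follows.
\begin{itemize}
\item The eigenvalues of the twist separate the Hecke quotient of $K_n$ from
its kernel. This gives the section of \cite[Theorem 3.1]{BB} by a closed
formula, and the matrix units of \cite[Theorem 5.1]{BB} follow by duality.
No information about quantum dimensions is needed, so the Brauer algebras
disappear from the proof.
\item For $X$ simple and $V$ a single strand, the twist acts as a scalar on
$\Hom(X,X\otimes V\otimes V)$. With the skein relation, this determines the
matrix of a crossing on that space. Summing a row of the matrix gives linear
equations for the dimensions, and their solution is \cite[Theorem 7.1]{BB}.
No generating series or comparison between different $n$ is needed.
A telescoping lemma then gives Wenzl's formula.
\end{itemize}
We assume only the definition of the Kauffman category and three classical
facts on Hecke algebras, which are also used in \cite{BB}.

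Several ingredients have earlier sources. Splitting by a central element is
the Casimir argument for complete reducibility. For splitting idempotents in
Brauer algebras see \cite{KMP}, and \cite{BGH} for a product formula similar
to (\ref{closed}). Our use of duality is a form of the basic construction in
\cite{Wbcd}, and Leduc and Ram \cite{LR} use the twist to compute matrices of
crossings. The linear system (\ref{system}) and its solution are known from
the admissibility conditions for cyclotomic Birman-Murakami-Wenzl algebras
\cite{WY,GH,RX}; see \cite[Section 3]{Go}. Savage and Webster \cite{SW} derive
these conditions by power series. We derive and solve the system directly,
and apply it to the ordinary algebras. Writing ratios of hook products in
terms of corners, as in (\ref{hooks}), is familiar from Kerov's work \cite{Ke}.

\medskip
{\bf Conventions.} The ground field is $k=\mathbb{Q}(\alpha,s)$. We put
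$$z=s-s^{-1},\qquad [m]=\frac{s^m-s^{-m}}{z},\qquad
\{m\}=\frac{\alpha s^m-\alpha^{-1}s^{-m}}{z}\ .$$
The cell $(i,j)$ of a Young diagram lies in row $i$ and column $j$, and its
content is $j-i$. The transpose of $\lambda$ is $\lambda^\vee$. Two diagrams
are {\it adjacent} if they differ by one cell. Morphisms are composed from
right to left, which is opposite to \cite{BB}.

\section{The Kauffman category}

The objects of the Kauffman category are the tensor powers $V^{\otimes n}$ of
one point $V$. Its morphisms are linear combinations of unoriented framed
tangles, modulo the local relations
\begin{equation}\label{skein}
e-e^{-1}=z(1-h),\qquad e\,\cup=\alpha^{-1}\cup,\qquad \cap\,\cup=\{0\}+1\ .
\end{equation}
Here $e$ is the positive crossing, $\cup:k\to V\otimes V$ is the cup,
$\cap:V\otimes V\to k$ is the cap, and $h=\cup\,\cap$. The unit object is
denoted by $k$, as its endomorphism ring is the ground field \cite{Ka}.
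This is a ribbon category \cite{T1,Tu}, and $K_n=\End(V^{\otimes n})$.
We adjoin finite direct sums and images of idempotents. The category
remains ribbon, and we use the following parts of that structure.

The {\it twist} $\Theta_X\in\End(X)$ is natural: $\Theta_Yf=f\Theta_X$ for
all $f:X\to Y$. If $\sigma$ denotes the braiding, then
\begin{equation}\label{twist}
\Theta_V=\alpha,\qquad
\Theta_{X\otimes Y}=\sigma_{Y,X}\,\sigma_{X,Y}\,(\Theta_X\otimes\Theta_Y)\ .
\end{equation}
The twist $\Theta_n$ of $V^{\otimes n}$ is central in $K_n$. It equals
$\alpha^n$ times the full twist braid.

{\it Bending} a strand gives an isomorphism
\begin{equation}\label{bend}
\Hom(X\otimes V,Y)\cong\Hom(X,Y\otimes V),\qquad
f\mapsto(f\otimes1)(1\otimes\cup)\ .
\end{equation}

The {\it quantum trace} $\la f\ra\in k$ is the value of the closure of $f$,
and $\la fg\ra=\la gf\ra$. For $f\in\End(X\otimes V)$, closing only the last
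strand gives $\ptr f=(1\otimes\cap)(f\otimes1)(1\otimes\cup)\in\End(X)$,
and $\la\ptr f\ra=\la f\ra$.

\section{Hecke algebras}

Let $h_i\in K_n$ be the tangle $h$ placed on the strands $i$ and $i+1$. Let
$I_n$ be the ideal generated by the $h_i$, so that $I_0=I_1=0$. The quotient
$K_n/I_n$ is the Hecke algebra $H_n$ \cite{BW,MT}, and we write
$\pi_n:K_n\to H_n$ for the projection. The next theorem is classical; see
\cite{Wh} for a) and b), and \cite{AM,Bl} for c).

\begin{thm}\label{hecke}
a) The algebra $H_n$ is a direct sum of matrix algebras over $k$, indexed by
the Young diagrams $\lambda$ of size $n$. Fix a minimal idempotent $y_\lambda$
in the component $\lambda$.

b) For $|\lambda|=n$ and $|\mu|=n-1$, the space $y_\lambda H_n(y_\mu\otimes1)$
has dimension $1$ if $\mu\subset\lambda$, and is zero otherwise.

c) The element $\pi_n(\Theta_n)$ acts on the component $\lambda$ by the scalar
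$$\theta_\lambda=\alpha^{|\lambda|}\prod_{(i,j)\in\lambda}s^{2(j-i)}\ .$$
\end{thm}

Comparing powers of $\alpha$, we see that
\begin{equation}\label{sep}
\theta_\lambda\neq\theta_\mu\quad\text{whenever}\quad|\lambda|\neq|\mu|\ .
\end{equation}

\section{Idempotents in Birman-Murakami-Wenzl algebras}

\begin{thm}\label{section}
There is exactly one multiplicative linear map $s_n:H_n\to K_n$ with
$\pi_ns_n=\mathrm{id}$ and $s_n(H_n)I_n=I_ns_n(H_n)=0$. If $y$ lies in the
component $\lambda$ and $\hat y\in K_n$ is any lift of $y$, then
\begin{equation}\label{closed}
s_n(y)=\hat y\prod_{|\mu|=n-2,\,n-4,\dots}
\frac{\Theta_n-\theta_\mu}{\theta_\lambda-\theta_\mu}\ .
\end{equation}
\end{thm}

\begin{proof}
Put $F_n(u)=\prod_{|\mu|=n,n-2,\dots}(u-\theta_\mu)$, with $F_n=1$ for $n<0$,
and put $G=F_{n-2}(\Theta_n)$. We show by induction that $GI_n=0$ and
$F_n(\Theta_n)=0$. Each $h_i$ factors through $V^{\otimes(n-2)}$, and
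$F_{n-2}(\Theta_{n-2})=0$, so $Gh_i=0$ by naturality. As $G$ is central,
$GI_n=0$. By Theorem \ref{hecke} c), the element
$\prod_{|\lambda|=n}(\Theta_n-\theta_\lambda)$ lies in $I_n$. Multiplying it
by $G$ gives $F_n(\Theta_n)=0$.

By (\ref{sep}), $\pi_n(G)$ is invertible. Hence $\pi_n$ maps the ideal $K_nG$
onto $H_n$. It does so injectively, because $xG\in I_n$ forces $x\in I_n$ and
then $xG=0$. The inverse map $s_n$ has the required properties. The right side
of (\ref{closed}) lies in $K_nG$ and projects to $y$, so it equals $s_n(y)$.

Finally, $1-s_n(1)$ is a unit for the algebra $I_n$. The values of two such
sections differ by an element of $I_n$ that annihilates $I_n$, so they agree.
\end{proof}

Thus $K_n\cong I_n\oplus H_n$, and for $x\in K_n$, $y\in H_n$ we have
\begin{equation}\label{absorb}
x\,s_n(y)=s_n(\pi_n(x)y),\qquad s_n(y)\,x=s_n(y\pi_n(x))\ .
\end{equation}
For $|\lambda|=n$ we set $\tilde y_\lambda=s_n(y_\lambda)$. Let $X_\lambda$
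be the image of this idempotent, and let
$\la\lambda\ra=\la\tilde y_\lambda\ra$ be its {\it quantum dimension}.
By (\ref{absorb}), the twist of $X_\lambda$ is the scalar $\theta_\lambda$.

\section{Matrix units}

\begin{thm}[Branching formula]\label{branch}
a) $\End(X_\lambda)=k$, and $\Hom(X_\mu,X_\lambda)=0$ for $\mu\neq\lambda$.

b) $V^{\otimes n}$ is a direct sum of objects $X_\lambda$ with
$|\lambda|=n,n-2,\dots$

c) $X_\mu\otimes V\cong\bigoplus X_\lambda$, where $\lambda$ runs once over
the diagrams adjacent to $\mu$.
\end{thm}

\begin{proof}
a) If $|\lambda|\neq|\mu|$, naturality of the twist and (\ref{sep}) show that
every morphism $X_\mu\to X_\lambda$ vanishes. If $|\lambda|=|\mu|=n$, then
$\tilde y_\lambda K_n\tilde y_\mu=s_n(y_\lambda H_ny_\mu)$ by (\ref{absorb}),
and Theorem \ref{hecke} a) applies. It follows that a summand of a direct sum
of objects $X_\lambda$ is again such a sum.

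b) The image of $s_n(1)$ is a sum of objects $X_\lambda$ with $|\lambda|=n$,
by Theorem \ref{hecke} a). The complementary idempotent lies in $I_n$, so it
factors through a direct sum of copies of $V^{\otimes(n-2)}$. Its image is
therefore a summand of that direct sum, and we conclude by induction.

c) Let $n=|\mu|+1$. The object $X_\mu\otimes V$ is a summand of
$V^{\otimes n}$, so it is a sum of objects $X_\lambda$. The multiplicity of
$X_\lambda$ is $\dim\Hom(X_\mu\otimes V,X_\lambda)$. By (\ref{bend}) this
number is symmetric in $\lambda$ and $\mu$, so we may assume
$|\lambda|\geq|\mu|$. By b) it is then zero unless $|\lambda|=n$. In that case
it is the dimension of
$\tilde y_\lambda K_n(\tilde y_\mu\otimes1)=s_n(y_\lambda H_n(y_\mu\otimes1))$,
which is given by Theorem \ref{hecke} b).
\end{proof}

Choose inclusions $\fa_{\mu,\lambda}:X_\lambda\to X_\mu\otimes V$ and
projections $\fb_{\mu,\lambda}:X_\mu\otimes V\to X_\lambda$ for the
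decomposition c). Any choice with $\fb_{\mu,\lambda}\fa_{\mu,\lambda}=1$ will
do, and an explicit one is given in Section \ref{formulas}. The projectors
$P_{\mu,\lambda}=\fa_{\mu,\lambda}\fb_{\mu,\lambda}$ form a basis of
$\End(X_\mu\otimes V)$, and their sum is the identity.

An {\it up and down tableau} of length $n$ is a sequence
$\Lambda=(\Lambda_0=\emptyset,\Lambda_1,\dots,\Lambda_n)$ of successively
adjacent diagrams. Let $\Lambda'$ be $\Lambda$ without its last term. Starting
from the identity in length $0$, define
$$\fa_\Lambda=(\fa_{\Lambda'}\otimes1)\,\fa_{\Lambda_{n-1},\Lambda_n},\qquad
\fb_\Lambda=\fb_{\Lambda_{n-1},\Lambda_n}\,(\fb_{\Lambda'}\otimes1)\ .$$

\begin{thm}\label{units}
The elements $E_{\Lambda\Xi}=\fa_\Lambda\fb_\Xi$, for $\Lambda,\Xi$ of length
$n$ with $\Lambda_n=\Xi_n$, are a basis of $K_n$. They satisfy
$$E_{\Lambda\Xi}E_{\Gamma\Delta}=\delta_{\Xi\Gamma}E_{\Lambda\Delta},\qquad
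E_{\Lambda\Lambda}\otimes1=\sum_{\Xi'=\Lambda}E_{\Xi\Xi}\ .$$
So $K_n$ is a direct sum of matrix algebras, one for each $\lambda$ with
$|\lambda|=n,n-2,\dots$, whose rows are indexed by the tableaus ending at
$\lambda$.
\end{thm}

\begin{proof}
By induction, $\fa_\Lambda$ and $\fb_\Lambda$ are the inclusions and
projections of a decomposition
$V^{\otimes n}\cong\bigoplus_\Lambda X_{\Lambda_n}$. Theorem \ref{branch} a)
gives the basis and the first relation. The second follows from
$\sum_\lambda P_{\Lambda_n,\lambda}=1$.
\end{proof}

\section{Quantum dimension}

Fix a diagram $\mu$ with $l$ removable cells. The contents $c_1,\dots,c_{l+1}$
of its addable cells and $d_1,\dots,d_l$ of its removable cells interlace:
$$c_1>d_1>c_2>\dots>d_l>c_{l+1}\ .$$
If $(i,j)$ runs over the removable cells, then the addable cells occupy the
rows $1$ and $i+1$, and the columns $1$ and $j+1$. Hence
$\sum c_m=\sum d_m$.

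Let $\lambda^1,\dots,\lambda^{2l+1}$ be the diagrams adjacent to $\mu$, and put
$b_j=\theta_{\lambda^j}/\theta_\mu$. These are the scalars $\alpha s^{2c_m}$
and $\alpha^{-1}s^{-2d_m}$. They are distinct, $b_ib_j\neq1$ for all $i,j$,
and $\prod_jb_j=\alpha$.

\begin{thm}\label{rec}
All quantum dimensions are nonzero, and
\begin{equation}\label{ratio}
\frac{\la\lambda^i\ra}{\la\mu\ra}=
\left(1+\frac{b_i-b_i^{-1}}{z}\right)\prod_{j\neq i}\frac{b_ib_j-1}{b_i-b_j}\ .
\end{equation}
\end{thm}

Since $\prod_{j\neq i}b_j=\alpha b_i^{-1}$, this is the formula of
\cite[Theorem 7.1]{BB}.

\begin{proof}
Write $X=X_\mu$ and $P_j=P_{\mu,\lambda^j}$. The partial trace $\ptr P_j$ is a
scalar $\gamma_j$, and taking traces gives $\la\lambda^j\ra=\gamma_j\la\mu\ra$.
It suffices to show that $\gamma_i$ is the right side of (\ref{ratio}), as this
is nonzero and $\la\emptyset\ra=1$. Put
$$\tau=\alpha\,\sigma_{V,X}\,\sigma_{X,V}
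=\theta_\mu^{-1}\Theta_{X\otimes V}=\sum_jb_jP_j\ .$$
The operators $\tau\otimes1$, $1\otimes e$, $1\otimes h$ act by composition on
$W=\Hom(X,X\otimes V\otimes V)$, and we denote them by $\tau,e,h$. By
(\ref{twist}), the twist of $X\otimes V\otimes V$ is $\theta_\mu\,e\tau e\tau$.
By naturality it acts on $W$ as $\theta_\mu$. Therefore, on $W$,
\begin{equation}\label{key}
\tau e\tau=e^{-1}=e-z+zh\ .
\end{equation}

By (\ref{bend}), the vectors $v_j=(P_j\otimes1)(1\otimes\cup)$ are a basis of
$W$. Their sum is $v=1\otimes\cup$, and
$$\tau v_j=b_jv_j,\qquad hv_j=\gamma_jv,\qquad ev=\alpha^{-1}v\ .$$
Write $ev_j=\sum_ie_{ij}v_i$. The $(i,j)$ entry of (\ref{key}) reads
$(b_ib_j-1)e_{ij}=z(\gamma_j-\delta_{ij})$, while $ev=\alpha^{-1}v$ says that
$\sum_je_{ij}=\alpha^{-1}$. Hence, for every $i$,
\begin{equation}\label{system}
R(b_i)=0,\qquad\text{where}\qquad
R(u)=\sum_j\frac{\gamma_j}{ub_j-1}-\frac1{u^2-1}-\frac1{\alpha z}\ .
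\end{equation}

Over its common denominator, $R$ has a numerator of degree at most $2l+3$, and
we have found $2l+1$ roots. So there is a polynomial $T$ of degree at most $2$
with
\begin{equation}\label{factor}
(u^2-1)R(u)=T(u)\prod_j\frac{u-b_j}{ub_j-1}\ .
\end{equation}
At $u=\pm1$ the left side is $-1$ and the product is $\mp1$, so
$T(\pm1)=\pm1$. At $u=\infty$ we have $R=-1/(\alpha z)$ and the product is
$\alpha^{-1}$, so the coefficient of $u^2$ in $T$ is $-1/z$. Thus
$T(u)=u-(u^2-1)/z$. Now multiply (\ref{factor}) by $ub_i-1$ and set
$u=b_i^{-1}$. This gives
$\gamma_i=b_iT(b_i^{-1})\prod_{j\neq i}(b_ib_j-1)/(b_i-b_j)$, as required.
\end{proof}

It remains to multiply these ratios together. For a cell $(i,j)\in\lambda$,
let $hl(i,j)=\lambda_i+\lambda^\vee_j-i-j+1$ be its hook length, and put
$$d_\lambda(i,j)=\begin{cases}
\lambda_i+\lambda_j-i-j+1&\text{if }i<j,\\
-\lambda^\vee_i-\lambda^\vee_j+i+j-1&\text{if }i>j.
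\end{cases}$$

\begin{thm}[Wenzl's formula]\label{wenzl}
We have $\la\lambda\ra=\cN(\lambda)/\cH(\lambda)$, where
$\cH(\lambda)=\prod_{(i,j)\in\lambda}[hl(i,j)]$ and
$$\cN(\lambda)=
\prod_{(j,j)\in\lambda}\bigl(\{\lambda_j-\lambda^\vee_j\}+[hl(j,j)]\bigr)
\prod_{(i,j)\in\lambda,\ i\neq j}\{d_\lambda(i,j)\}\ .$$
\end{thm}

One lemma will treat both $\cN$ and $\cH$. For $p,q\geq1$ put $r_p=\mu_p-p$ and
$t_q=q-\mu^\vee_q$. The {\it boundary} of $\mu$ is the lattice path formed by
the pairs $(A,B)$ of nonnegative integers with $\mu_{A+1}\leq B\leq\mu_A$,
where $\mu_0=\infty$.

\begin{lem}\label{tele}
For any $F:\mathbb{Z}\to k^\times$ and any $(A,B)$ on the boundary of $\mu$,
$$\frac{\prod_mF(c_m)}{\prod_mF(d_m)}=
F(B-A)\prod_{p\leq A}\frac{F(r_p+1)}{F(r_p)}
\prod_{q\leq B}\frac{F(t_q-1)}{F(t_q)}\ .$$
\end{lem}

\begin{proof}
If the boundary joins $(A,B)$ to $(A+1,B)$, then $r_{A+1}=B-A-1$. If it joins
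$(A,B)$ to $(A,B+1)$, then $t_{B+1}=B-A+1$. Neither step changes the right
side, so we may take $(A,B)=(\mu^\vee_1,0)$. The right side is then
$\prod_{p\leq A+1}F(r_p+1)/\prod_{p\leq A}F(r_p)$. Cancelling $F(r_{p+1}+1)$
against $F(r_p)$ whenever $\mu_{p+1}=\mu_p$ leaves the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wenzl}]
Let $\lambda$ be obtained from $\mu$ by adding the cell $(i,j)$, of content
$c=j-i$. Inserting the values of the eigenvalues in (\ref{ratio}) gives
$$\frac{\la\lambda\ra}{\la\mu\ra}=(\{2c\}+1)
\prod_{c_m\neq c}\frac{\{c+c_m\}}{[c-c_m]}\ \prod_m\frac{[c-d_m]}{\{c+d_m\}}\ .$$
By induction on the size, it is enough to prove that
\begin{align}
\frac{\cH(\lambda)}{\cH(\mu)}&=
\frac{\prod_{c_m\neq c}[c-c_m]}{\prod_m[c-d_m]}\ ,\label{hooks}\\
\frac{\cN(\lambda)}{\cN(\mu)}&=
(\{2c\}+1)\,\frac{\prod_{c_m\neq c}\{c+c_m\}}{\prod_m\{c+d_m\}}\ .\label{numer}
\end{align}
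Adding the cell raises $r_i$ from $c-1$ to $c$ and lowers $t_j$ from $c+1$ to
$c$. The other $r_p$ and $t_q$ do not change.

{\it Proof of (\ref{hooks}).} The hook lengths that change are $r_p-c$, at
$(p,j)$ for $p<i$, and $c-t_q$, at $(i,q)$ for $q<j$. Each grows by $1$, and
the new cell has hook length $1$. Apply Lemma \ref{tele} at $(i-1,j-1)$, with
$F(c)=1$ and $F(x)=[\,|x-c|\,]$ for $x\neq c$. The absolute values can be
dropped, because equally many $c_m$ and $d_m$ exceed $c$.

{\it Proof of (\ref{numer}).} In $\cN(\mu)$, the factor of a cell $(p,q)$ is
$\{r_p+r_q+1\}$ if $p<q$, and $\{t_p+t_q-1\}$ if $p>q$. If $p=q$ it is
$D(r_p,t_p)$, where
$$D(r,t)=\{r+t\}+[r-t+1]=
\frac{(\alpha s^{2r+1}-1)(\alpha s^{2t-1}+1)}{z\,\alpha s^{r+t}}\ .$$
Transposition negates contents and exchanges $r_p$ with $-t_p$. The
substitution $\alpha\mapsto-\alpha^{-1}$ sends $\{m\}$ to $\{-m\}$ and fixes
$[m]$. So it carries (\ref{numer}) to the same identity for the transposed
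diagrams, and we may assume $i\leq j$.

Put $F(x)=\{c+x\}$. The off-diagonal cells of $\mu$ whose factors change are
$(p,i)$ for $p<i$, $(i,p)$ for $i<p<j$, and $(j,q)$ for $q\leq\mu_j$. Together
they contribute to $\cN(\lambda)/\cN(\mu)$ the ratio
$$\Omega=\prod_{p<j,\ p\neq i}\frac{F(r_p+1)}{F(r_p)}
\prod_{q\leq\mu_j}\frac{F(t_q-1)}{F(t_q)}\ .$$
Lemma \ref{tele} at $(j,\mu_j)$ shows that the right side of (\ref{numer}) is
$$(\{2c\}+1)\,\Omega\quad\text{if }i=j,\qquad
(\{2c\}+1)\,\Omega\,\frac{F(r_j+1)}{F(c-1)}\quad\text{if }i<j\ .$$
If $i=j$, the only other contribution is that of the new cell, namely
$D(c,c)=\{2c\}+1$. If $i<j$, the new cell contributes $F(r_j+1)$, and the only
diagonal factor that changes is that of $(i,i)$. As $D(r,t)$ is a function of
$r$ times a function of $t$, this factor is multiplied by
$$\frac{D(c,t_i)}{D(c-1,t_i)}=\frac{D(c,c)}{D(c-1,c)}=\frac{\{2c\}+1}{F(c-1)}\ .$$
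In both cases we obtain (\ref{numer}).
\end{proof}

\section{Formulas for the idempotents and the non generic case}\label{formulas}

We finish by recovering the skein formulas of \cite{BB}. Let
$\mu\subset\lambda$ be adjacent, with $|\lambda|=n$. By Theorem \ref{hecke}
there are $a\in(y_\mu\otimes1)H_ny_\lambda$ and
$b\in y_\lambda H_n(y_\mu\otimes1)$ with $ba=y_\lambda$. For the step up from
$\mu$ to $\lambda$ we can take $\fa_{\mu,\lambda}=s_n(a)$ and
$\fb_{\mu,\lambda}=s_n(b)$. For the step down we bend these morphisms:
$$\fa_{\lambda,\mu}=\frac{\la\mu\ra}{\la\lambda\ra}\,
(\fb_{\mu,\lambda}\otimes1)(1\otimes\cup),\qquad
\fb_{\lambda,\mu}=(1\otimes\cap)(\fa_{\mu,\lambda}\otimes1)\ .$$
Then $\fb_{\lambda,\mu}\fa_{\lambda,\mu}=1$, since
$\ptr P_{\mu,\lambda}=\la\lambda\ra/\la\mu\ra$. If one uses the Young
idempotents of \cite{AM,Bl}, this gives the matrix units of
\cite[Section 5]{BB}. In particular, for $\nu\subset\mu$ adjacent,
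$$P_{\mu,\nu}=\frac{\la\nu\ra}{\la\mu\ra}\,
(\fb_{\nu,\mu}\otimes1)(1\otimes h)(\fa_{\nu,\mu}\otimes1)\ .$$

The projectors $P_{\mu,\nu}$ with $\nu\subset\mu$ lie in $I_n$, and the other
projectors of $X_\mu\otimes V$ lie in $s_n(H_n)$. Hence
$s_n(y_\mu\otimes1)=\tilde y_\mu\otimes1-\sum_{\nu\subset\mu}P_{\mu,\nu}$.
For arbitrary lifts $\hat a,\hat b\in K_n$ of $a,b$, equation (\ref{absorb})
now gives
$$\tilde y_\lambda=\hat b\,\Bigl(\tilde y_\mu\otimes1-
\sum_{\nu\subset\mu,\ |\nu|=n-2}P_{\mu,\nu}\Bigr)\,\hat a\ .$$
Again by (\ref{absorb}), $\fa_{\nu,\mu}$ and $\fb_{\nu,\mu}$ are products of
$\tilde y_\mu$ with lifts of Hecke elements. So $\tilde y_\lambda$ survives
every specialization of $\alpha$ and $s$ at which these Hecke elements, the
elements $a$ and $b$, the idempotent $\tilde y_\mu$ and the ratios
$\la\nu\ra/\la\mu\ra$ are defined. This is the recursion behind the existence
conditions of \cite[Section 8]{BB}.

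\end{document}
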